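\documentclass[10pt]{article}
\usepackage{a4,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ex}{Example}[section]
\newenvironment{example}{\begin{ex}\rm}{\hfill $\Diamond$ \end{ex}\vskip4pt}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill $\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mbox{\bf pr}\,}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sltwo}{\mathfrak{sl}(2,\R)}

\begin{document}

\begin{center}
{\bf\Large Second-order delay ordinary differential systems\\[2pt]
with more than six symmetries: a direct proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

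\begin{center}{\bf Abstract}\end{center}
\begin{quotation}
A theorem of Dorodnitsyn, Kozlov, Meleshko and Winternitz states that a second-order delay ordinary differential system (DODS) has at most six independent point symmetries unless it is linearizable, in which case it has infinitely many. It was deduced from the classification of Lie algebras of planar vector fields. We give an elementary proof that uses no classification and no tables of invariants. The proof shows that two explicit exceptional families must be added to the statement. They contain nonlinearizable systems with seven and with infinitely many symmetries. Infinite-dimensional algebras, which the classification does not cover, are treated as well.
\end{quotation}

\section{Introduction and formulation of the problem}

Dorodnitsyn, Kozlov, Meleshko and Winternitz developed the group analysis of delay ordinary differential systems (DODSs) for order one in~\cite{DKMWa,DKMWb} and for order two in~\cite{DKMW}. A second-order DODS is a pair of equations
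\begin{subequations}\label{DODS}
\begin{gather}
\ddot y=f(x,y,y_-,\dot y,\dot y_-),\qquad (f_{y_-},f_{\dot y_-})\not\equiv0,\\
x_-=g(x,y,y_-,\dot y,\dot y_-),\qquad x_-<x,\qquad g\not\equiv\mbox{const},
\end{gather}
\end{subequations}
where $f,g$ are smooth and $y_-,\dot y_-$ are the values of $y,\dot y$ at $x_-$. Vector fields are called {\it linearly connected} if they are parallel at every point. The principal statements of~\cite{DKMW}, repeated in the review~\cite{DKM}, are as follows.
\begin{enumerate}
\item The symmetry algebra of a nonlinearizable DODS has dimension $0\le n\le6$.
\item A DODS admitting a four-dimensional algebra of linearly connected vector fields is linearizable.
\item A linearizable DODS has an infinite-dimensional symmetry algebra.
\end{enumerate}
The proof of the first two goes through the 28 families of finite-dimensional Lie algebras of planar vector fields~\cite{GKO} and computes their invariants. That no DODS admits $\mathfrak{sl}(3,\R)$ is stated without the calculation. We know of no other proof. The classification itself has been given shorter proofs by representation theory~\cite{ABMS,ABFM,ABS}, which treat solvable, semisimple and Levi decomposable algebras in turn.

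Here we avoid the classification. The reason for the number six is that $7=3+4$. A finite-dimensional symmetry algebra of dimension at least seven preserves a foliation, and at most three dimensions act on the set of leaves. At least four remain to act on the four variables $y,\dot y,y_-,\dot y_-$, and if they act transitively, then $f$ is affine in these variables.

They need not act transitively, and for this reason statements 1 and 2 are false as printed. The proof of Theorem~4.1 in~\cite{DKMW} requires certain determinants not to vanish on the delay relation, and there are invariant systems for which they do. We prove both statements with all exceptions listed.

Several of our tools are classical. The use of lowest-order Taylor terms is due to Lie (see~\cite{Draisma}), and the statements of Lemmas~\ref{line}--\ref{seven} can be read off from his list. The proof of Lemma~\ref{line} is the usual one. Polynomial maps satisfying equation~(\ref{quasi}) below were studied by Gordan and Noether (see~\cite{deBondt}). Regarding vector fields as a Lie algebra over a field of first integrals is a familiar device in foliation theory~\cite{CLLPT}.

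Section~\ref{setting} contains the main theorem. Sections~\ref{finite} and~\ref{connected} prove it for finite-dimensional algebras and replace the argument of~\cite{DKMW}. Section~\ref{infinite}, which has no counterpart there, reduces infinite-dimensional algebras to that case. Examples showing that the result is sharp are given in Section~\ref{examples}, and Section~\ref{conclusion} is a summary.

\section{Point symmetries of second-order DODSs}
\label{setting}

Let the points $P=(x,y)$ and $P_-=(x_-,y_-)$ lie in a connected open set $U\subset\R^2$, and let $J^k$ be the space of $k$-jets of curves in $U$. Equations~(\ref{DODS}) define a five-dimensional manifold $\E\subset J^2\times J^1$. We work where
$$
(f_{y_-},f_{\dot y_-})\ne0,\qquad (g_x,g_y,g_{\dot y},g_{\dot y_-})\neq0 .
$$
The second inequality is the invariant form of $g\not\equiv\mbox{const}$: a relation $x_-=g(y_-)$ becomes $\bar x_-=0$ when $\bar x=x-g(y)$. The following properties of $\E$ do not depend on coordinates.
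\begin{itemize}
\item[(a)] $\E$ is a graph over a hypersurface in $J^1\times J^1$.
\item[(b)] The projection $\E\to J^2$ is a submersion.
\item[(c)] The map $P_-:\E\to U$ is a submersion.
\end{itemize}

A vector field $X=\xi(x,y)\dx+\eta(x,y)\dy$ acts on $J^2\times J^1$ by its second and first prolongations. It is a {\it symmetry} if the resulting field $\pr X$ is tangent to $\E$. A bound on the number of symmetries requires some unique continuation, since every smooth field that vanishes near $P$ and $P_-$ is a symmetry. In~\cite{DKMW} the same formulas from Lie's list are used at both points. We take the vector fields to be {\it analytic on $U$}, as in Lie's theory, except in Theorem~\ref{superposition}. In particular, fields that are linearly connected on an open set are so on all of $U$.

As in~\cite{DKMW}, normal forms are local. They hold near {\it generic} points, that is, points of an open dense subset of $\E$, and changes of variables are made near $P$ and $P_-$ (see Remark~\ref{charts}). By (b) and (c), both points can be kept off any closed nowhere dense subset of $U$.

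\begin{theorem}\label{main}
Let the DODS~(\ref{DODS}) admit a Lie algebra $L$ such that either $7\le\dim L\le\infty$, or $\dim L\ge4$ and $L$ is linearly connected. Near a generic point it can be transformed into one of the following systems.
\begin{itemize}
\item[{\rm(I)}] A linear system
$$
\ddot y=a_1(x)\dot y+a_2(x)\dot y_-+a_3(x)y+a_4(x)y_-+b(x),\qquad x_-=g(x).
$$
\item[{\rm(II)}] A first-order ODE for a linear delay expression,
$$
\dot u=F(x,u),\qquad u=\dot y+\alpha(x)y+\beta(x)y_-,\qquad\beta\ne0,\qquad x_-=g(x),
$$
where $\dot u=\ddot y+\alpha\dot y+\dot\alpha y+\beta\dot g\dot y_-+\dot\beta y_-$.
\item[{\rm(III)}] The system obtained by eliminating $\rho$ from
$$
y=\rho(x),\quad\dot y=\dot\rho(x),\quad\ddot y=\ddot\rho(x),\quad y_-=\rho(x_-),\quad\dot y_-=\dot\rho(x_-),
$$
where $\rho$ ranges over a fixed three-dimensional space of functions, or the same system with the last equation replaced by $\dot y_-=\infty$ (vertical tangent).
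\end{itemize}
Thus every nonlinearizable DODS outside the families {\rm(II)} and {\rm(III)} has at most six independent symmetries.
\end{theorem}

\section{Finite-dimensional symmetry algebras}
\label{finite}

All Lie algebras in this section are finite-dimensional.

\begin{lemma}\label{line}
A Lie algebra $W$ of analytic vector fields on an interval has dimension at most $3$. If the dimension is $3$, then $[W,W]=W$.
\end{lemma}

\begin{proof}
Take a point where some field is nonzero. The number of different orders of vanishing at this point is $\dim W$. The bracket of fields of orders $m\ne n$ has order $m+n-1$. Hence the orders are $0,1,\dots,d$, and $2d-2\le d$. If $d=2$, all three orders occur among the brackets.
\end{proof}

\begin{lemma}\label{affine}
Let $V$ be linearly connected and $\dim V\ge4$. There is a nonzero $X_1\in V$ such that, in any local coordinates with $X_1=\dy$, every $X\in V$ has the form $(ay+b(x))\dy$. The coefficient $a$ is a constant depending only on $X$.
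\end{lemma}

\begin{proof}
Near some point write the fields as $\eta(x,y)\dy$. By Lemma~\ref{line} some nonzero field vanishes on the line $x=0$. Let $m\ge1$ be the largest integer such that $x^m$ divides a nonzero field of $V$. The fields divisible by $x^m$ form an ideal. It is Abelian because their brackets are divisible by $x^{2m}$. Take $X_1\neq0$ in this ideal.

In any coordinates with $X_1=\dy$, the field $[X_1,X]=\eta_y\dy$ commutes with $\dy$, so $\eta=a(x)y+b(x)$. Repeated brackets with $X$ give $a^n\dy\in V$ for all $n$. Since $\dim V<\infty$, the function $a$ is constant. The identity $[X_1,X]=aX_1$ then holds on all of $U$.
\end{proof}

Put $R=x\dx+y\dy$. The {\it projective algebra} is spanned by the affine fields, $xR$ and $yR$.

\begin{lemma}\label{seven}
If $\dim L\ge7$, then $L$ has a linearly connected ideal of codimension at most $3$, or $L$ is the projective algebra in suitable local coordinates.
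\end{lemma}

\begin{proof}
If $L$ is not itself linearly connected, place the origin at a point where it spans the tangent plane. Let $G_k$ consist of zero and the lowest-order Taylor terms of degree $k$ of elements of $L$. Then
$$
\dim L=\sum_k\dim G_k,\qquad [G_k,G_l]\subset G_{k+l-1},\qquad G_0=\langle\dx,\dy\rangle .
$$
Suppose that the linear isotropy algebra $G_1$ preserves a line. The local group of $L$ spreads this line into an invariant foliation, say $x=\mbox{const}$. The fields become $\xi(x)\dx+\eta(x,y)\dy$, and by Lemma~\ref{line} those with $\xi=0$ form the required ideal.

From now on let $G_1$ preserve no line. Let $d$ be the largest degree with $G_d\ne0$. Since $\dim L>6$, we have $d\ge2$.

Suppose $d\ge3$, and take $0\ne X\in G_d$ with Jacobian matrix $X'$. Its brackets with the partial derivatives $X_x,X_y\in G_{d-1}$ lie in $G_{2d-2}=0$. By Euler's identity,
\begin{equation}\label{quasi}
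0=x[X,X_x]+y[X,X_y]=(d-1)X'X-d\,X'X=-X'X .
\end{equation}
So $X'$ is singular, and its image contains $X=(xX_x+yX_y)/d$. Hence $X_x$ and $X_y$ are parallel to $X$, which means that $X=h(x,y)v$ with a constant vector $v$. By~(\ref{quasi}), $h$ is constant in the direction $v$. Two such fields with different directions would be multiples of $x^d\dy$ and $y^d\dx$ in suitable linear coordinates, and their sum would not have constant direction. We may therefore take $G_d=\langle x^d\dy\rangle$. But then $[G_1,G_d]\subset G_d$ shows that $G_1$ preserves the line of $\dy$, a contradiction.

Thus $d=2$ and $G_2$ is Abelian. We claim that $\dim G_2\le2$. If two of its elements are not parallel, every field commuting with both is a constant combination of them. If instead $X$ and $hX$ belong to $G_2$ with $h$ nonconstant, then $Xh=0=Rh$, so $X\in\langle xR,yR\rangle$. This proves the claim.

It follows that $\dim G_1\ge3$. Hence $G_1\supset\sltwo$, for otherwise $G_1\cap\sltwo$ would be a two-dimensional ideal, and its unique invariant line would be preserved by $G_1$. Under $\sltwo$ the quadratic fields split into irreducible parts of dimensions $2$ and $4$, the first being $\langle xR,yR\rangle$. So $G_2=\langle xR,yR\rangle$, and $3R=(xR)_x+(yR)_y\in G_1$.

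Choose $H\in L$ with lowest-order term $R$. As $\ad H$ acts on $G_k$ by the scalar $k-1$, it is diagonalizable on $L$ with eigenvalues $-1,0,1$. The first eigenspace is Abelian and spans the tangent plane, so we can choose coordinates, with the same origin, in which it is $\langle\dx,\dy\rangle$. The relations $[\dx,H]=\dx$ and $[\dy,H]=\dy$ give $H=R$. The eigenvectors are therefore homogeneous, and $L=G_0\oplus G_1\oplus G_2$ is the projective algebra.
\end{proof}

\begin{lemma}\label{projective}
No DODS admits the projective algebra.
\end{lemma}

\begin{proof}
The coordinates $x,y$ of Lemma~\ref{seven} are the ratios of the fields $x\dy$ and $y\dy$ to $\dy$. They thus extend meromorphically to $U$ and present $L$ as the projective algebra near both points of a generic pair $P,P_-$. Since $P_-$ can move while $P$ is fixed, we may assume that the two points have different coordinates. We may also assume that $\dot y$ is finite and, after a translation, that $P=(0,0)$.

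Take a straight line $1+ax+by=0$ through $P_-$, choosing the delayed tangent line if that line misses $P$. The field $X=(1+ax+by)R\in L$ vanishes on the chosen line and is tangent to every line through $P$. Its flow fixes both points and both tangents, and at our point of $\E$ we find $\pr X=-\ddot y\,\partial_{\ddot y}$. By (a), $\ddot y=0$. This holds on an open subset of $\E$, contrary to (b).
\end{proof}

\section{DODSs with four linearly connected symmetries}
\label{connected}

\noindent{\it Proof of Theorem~\ref{main} for $\dim L<\infty$.}
By Lemmas~\ref{seven} and~\ref{projective} the DODS admits a linearly connected algebra $V$ with $\dim V\ge4$. Use the coordinates of Lemma~\ref{affine} near $P$ and $P_-$. The fields $\rho(x)\dy$ in $V$ form a subspace $A$ of codimension at most one. If $A\ne V$, a shift of $y$ by a function of $x$ gives $y\dy\in V$.

We have $\dim A\ge3$, and the Wronskian of independent analytic functions is generically nonzero. So $\rho(x),\dot\rho(x),\ddot\rho(x)$ are independent linear forms on $A$. By (b) we may assume that $\dot y$ is finite. There are two cases.

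\begin{enumerate}
\item {\it The functions $x$ and $x_-$ are dependent on $\E$.}

By (a)--(c) the system reads $x_-=g(x)$, $\ddot y=f(x,w)$, where $\dot g\ne0$ and $w=(y,\dot y,y_-,\dot y_-)$. Invariance under $\rho\dy$ means
\begin{equation}\label{gradient}
f_w\cdot w_\rho=\ddot\rho(x),\qquad w_\rho=\bigl(\rho(x),\dot\rho(x),\rho(x_-),\dot\rho(x_-)\bigr).
\end{equation}
The vector $w_\rho$ determines $\rho(x),\dot\rho(x),\ddot\rho(x)$, so for fixed $x$ these vectors span at least three dimensions. If they span $\R^4$, then $f_w$ does not depend on $w$ and we have~(I).

Otherwise they span the kernel of a linear form $u=c(x)\cdot w$. Choose $\lambda(x)$ with $\lambda\cdot w_\rho=\ddot\rho(x)$ for all $\rho$. Then~(\ref{gradient}) gives
$$
f=\lambda(x)\cdot w+F(x,u).
$$
If $y\dy\in V$, then $f_w\cdot w=f$, that is, $uF_u=F$, and we have (I) again.

It remains to consider $A=V$. We must have $c_4=0$. Otherwise $\dot\rho(x_-)$ and $\ddot\rho(x)$ would be linear combinations of $\rho(x),\dot\rho(x),\rho(x_-)$, and these three functions would satisfy a first-order linear system of ODEs, forcing $\dim A\le3$. Next, $c_3\ne0$ because $\rho(x)$ and $\dot\rho(x)$ are independent. Finally, $c_2$ vanishes on no interval, since differentiating $c_1\rho(x)+c_3\rho(x_-)=0$ would give a relation involving $\dot\rho(x_-)$. So we can take $u=\dot y+\alpha y+\beta y_-$ with $\beta\ne0$. As $\dot u$ vanishes for $y=\rho(x)$, we can choose $\lambda\cdot w=\ddot y-\dot u$. This is~(II).

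\item {\it The functions $x$ and $x_-$ are independent on $\E$.}

Their common level sets are three-dimensional, and $A$ is tangent to them and moves $y,\dot y,\ddot y$ independently. So $(x,y,\dot y,\ddot y,x_-)$ are coordinates on $\E$. Consequently a field of $V$ that fixes a jet $j=(x,y,\dot y,\ddot y)$ fixes the whole curve of $\E$ above $j$ pointwise, and $x_-$ varies along this curve.

For a field $\rho\dy$ this forces $\rho\equiv0$. Hence $\dim A=3$ and $y\dy\in V$. Given $j$, take the $\rho$ whose 2-jet at $x$ is $j$. The field $(y-\rho)\dy$ fixes $j$, so it fixes $P_-$ and the delayed tangent. Its zeros lie on the graph of $\rho$, where it fixes only two directions, the tangent to the graph and the vertical. This is~(III). \hfill$\Box$
\end{enumerate}

\begin{remark}\label{charts}\rm
The forms (I) and (II) hold in {\it any} coordinates with $X_1=\dy$. If $X_1$ can be straightened on one domain containing $P$ and $P_-$, as is assumed in~\cite{DKMW}, a single change of variables on that domain suffices. For an algebra already in the form of Lemma~\ref{affine}, the proof also applies to smooth functions $\rho$ that are linearly independent on every subinterval.
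\end{remark}

The converse direction is the superposition principle, as in~\cite{DKMW}.

\begin{theorem}\label{superposition}
A DODS of type {\rm(I)} or {\rm(II)} on an interval $[x_0,x_1]$ admits an infinite-dimensional algebra of smooth symmetries.
\end{theorem}

\begin{proof}
The map $y\mapsto y+\varepsilon\rho(x)$ preserves (I) if $\rho$ solves the homogeneous system. It preserves (II) if $\dot\rho(x)+\alpha\rho(x)+\beta\rho(x_-)=0$. Since $g$ is not constant and $g(x_0)<x_0$, the image of $g$ contains an open interval that lies to the left of $x_0$ and omits $g(x_0)$. Take any smooth initial function compactly supported in this interval. Solving linear ODEs on successive steps of length $\min(x-g(x))>0$ continues it to a solution $\rho$. This solution vanishes near $x_0$ and is therefore smooth.
\end{proof}

\section{Infinite-dimensional symmetry algebras}
\label{infinite}

The following result completes the proof of Theorem~\ref{main}, since Section~\ref{connected} applies to any four-dimensional subspace of the subalgebra it provides.

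\begin{proposition}\label{abelian}
If a DODS admits an infinite-dimensional algebra $L$, then $L$ contains an infinite-dimensional Abelian subalgebra of linearly connected fields.
\end{proposition}

\begin{proof}
We use Lie's theorem that a scalar second-order ODE has at most eight independent point symmetries~\cite[Chapter~6]{Olver}.

\medskip
\noindent{\it Step 1. The delay relation matches two foliations.}
If $g_{\dot y_-}\ne0$ somewhere, fix $P_-$ and eliminate $\dot y_-$ from~(\ref{DODS}). The result is a second-order ODE admitting all fields of $L$ that vanish at $P_-$. Hence $\dim L\le10$.

If $g_{\dot y}\ne0$ somewhere, fix $P$. The part of $\E$ above $P$ is locally an open subset of the delayed copy of $J^1$, on which $\dot y$ and $\ddot y$ are independent functions by (b). The fields of $L$ with zero 2-jet at $P$ annihilate both functions, so their first prolongations are parallel on an open set. If the prolongation of $hX$ is $h$ times that of $X\ne0$, then $(h_x+ph_y)(\eta-p\xi)=0$, where $p$ is the slope, and $h$ is constant. These fields thus span at most one dimension, and again $\dim L<\infty$.

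Therefore $g=g(x,y,y_-)$ locally, with $(g_x,g_y)\ne0$. The flows of $L$ permute the curves $g(x,y,y_-)=x_-$, which are indexed by $P_-$. If their slope at $(x,y)$ varies with $y_-$, they are the solutions of a second-order ODE, and $\dim L\le8$. So it does not, and the delay relation has the form $\varphi(P)=\psi(P_-)$.

Use $\varphi$ and $\psi$ as first coordinates near $P$ and $P_-$, respectively, and call both of them $x$. Write $z=y_-$, $p=\dot y$, $r=\dot y_-$. A symmetry equals $\xi(x)\dx+\eta(x,y)\dy$ near $P$ and $\xi(x)\dx+\theta(x,z)\partial_z$ near $P_-$, with the same $\xi$, and
\begin{multline}\label{determining}
\eta_{xx}+(2\eta_{xy}-\ddot\xi)p+\eta_{yy}p^2=(2\dot\xi-\eta_y)f+\xi f_x+\eta f_y+\theta f_z\\
+\bigl(\eta_x+(\eta_y-\dot\xi)p\bigr)f_p+\bigl(\theta_x+(\theta_z-\dot\xi)r\bigr)f_r .
\end{multline}

\medskip
\noindent{\it Step 2. The ideal $V=\{\xi=0\}$ has finite codimension.}
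Assume $V\ne L$. Let $K$ be the field of meromorphic functions on $U$. Choose linear coordinates on $U$ in which neither foliation is vertical. The determinants of triples of first prolongations of elements of $L$ are polynomials in the slope, of degree at most two. Let $\Pi\in K[p]$ generate the ideal they span. The prolonged fields are derivations of $K[p]$ preserving this ideal, so every simple root of $\Pi$ defines an invariant foliation. Conversely, the slope of an invariant foliation is a root of $\Pi$, since the prolonged fields are all tangent to its graph.

Suppose that $\Pi$ has two distinct roots or that $\Pi=0$. Then there is a second invariant foliation near both points of a generic pair $P,P_-$. In the first case it is given by the other root, which is real because one root is. In the second it is given by the orbits of $L$ in $U$ if these are curves, and otherwise by one of the two-dimensional orbits in $J^1$. Taking $y$ and $z$ constant on its leaves, we get $\eta=\eta(y)$ and $\theta=\theta(z)$. With $y,z,r$ and $p\neq0$ fixed, (\ref{determining}) is a linear second-order ODE for $\xi$ whose free term depends linearly on five constants. So the functions $\xi$ form a finite-dimensional space.

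In the remaining case $\Pi$ has a single root $s\in K$, which is the slope of both foliations. For $Q\in U$ consider two spaces of linear forms on $L$. The space $M_k(Q)$ is spanned by the derivatives at $Q$, up to order $k$, of the components of $X$. The space $T(Q)$ is spanned by all derivatives at $Q$ of the transverse component $(dy-s\,dx)(X)$, written in the linear coordinates. The numbers
$$
e_k=\dim\bigl(T(Q)\cap M_k(Q)\bigr)
$$
are determined by the ranks of countably many matrices over $K$. They are therefore independent of $Q$ outside countably many proper analytic subsets. By Baire's theorem we can choose a point of $\E$ with $P$ and $P_-$ both outside these subsets.

Now $T(P)=T(P_-)=:T$, because both are spanned by the derivatives of $\xi$ at the same $x$. Evaluate~(\ref{determining}) at three values of $p$, keeping $z,r$ fixed. This expresses
\begin{equation}\label{three}
\eta_{xx},\qquad 2\eta_{xy}-\ddot\xi,\qquad\eta_{yy}
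\end{equation}
linearly through the 1-jets of $X$ at $(x,y)$ and $(x,z)$. All third derivatives of $\xi$ and $\eta$ are combinations of first derivatives of~(\ref{three}). Differentiation and induction give
$$
M_{k+1}(P)\subset M_2(P)+M_k(P_-),\qquad k\ge2 .
$$
Write $t\in T\cap M_{k+1}(P)$ accordingly as $t_1+t_2$. Then $t_1=t-t_2$ lies in $M_2(P)\cap\bigcup_jM_j(P_-)$. This space is finite-dimensional, so it is contained in $M_k(P_-)$ for all large $k$. For such $k$ we obtain $t\in M_k(P_-)$, whence $e_{k+1}\le e_k$. Thus $\dim T<\infty$, and $V$, the annihilator of $T$, has finite codimension.

\medskip
\noindent{\it Step 3. The Abelian subalgebra.}
Let $X\in V$. Along a leaf $x=\mbox{const}$, the expressions for~(\ref{three}) give a linear system of ODEs for $(\eta,\eta_y,\eta_x)$, whose free term depends linearly on three constants. So the restriction of $V$ to each leaf is finite-dimensional, and Lemma~\ref{line} applies to it. In analytic coordinates straightening the leaves, the Wronskian in $y$ of any four coefficients $\eta$ therefore vanishes. Hence $V$ spans a Lie algebra $\widetilde V$ of dimension at most $3$ over the field of meromorphic functions independent of $y$. If $\widetilde V$ is Abelian, we are done.

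Otherwise $\widetilde V$ is two-dimensional and non-Abelian, or it is three-dimensional and perfect, hence simple. In both cases its centre is zero, the kernel of its Killing form $\kappa$ has dimension at most one, and
$$
(\ad X)^3=c\,\kappa(X,X)\ad X,\qquad c=1\ \mbox{or}\ c=\tfrac12 .
$$
If $\kappa(X,X)$ is nonconstant for some $X\in V$, take $Y\in V$ with $[X,Y]\ne0$. The fields $\kappa(X,X)^n[X,Y]$, $n\ge0$, belong to $V$, commute and are independent over $\R$. If there is no such $X$, then $\kappa$ is real-valued on $V$. The elements of $V$ orthogonal to a basis of $\widetilde V$ chosen in $V$ then form a subspace of codimension at most $3$. It lies in the kernel of $\kappa$ and so is Abelian.
\end{proof}

\section{Examples of nonlinearizable DODSs}
\label{examples}

Put $\Delta x=x-x_-$ and $\Delta y=y-y_-$, and define $\Delta\xi$, $\Delta\eta$ likewise. For systems (I) and (II) the pair $(P,P_-)$ is confined to a hypersurface. Hence a DODS whose delay relation involves derivatives cannot be transformed into either of them.

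\begin{example}
{\it Every dimension from $0$ to $6$ occurs.} For $\Delta y,\dot y,\dot y_->0$ consider
$$
\frac{\ddot y}{\dot y}+\frac2{\Delta x}-\frac{2\dot y}{\Delta y}=k(x,y,x_-,y_-),\qquad
\Phi:=\ln\frac{\dot y\dot y_-(\Delta x)^2}{(\Delta y)^2}=0 .
$$
The case $k=0$ belongs to the class $\mbox{\bf A}_{6,3}$ of~\cite{DKMW}. Eliminate $\dot y_-$ from $\pr X(\Phi)=0$. The coefficient of $1/\dot y$ gives $\eta_x(P)=(\Delta y/\Delta x)^2\xi_y(P_-)$. Since $(\Delta y/\Delta x)^2$ is not a function of $P$ times a function of $P_-$, we get $\eta_x=\xi_y=0$. What remains is
$$
\xi'(x)+\xi'(x_-)-2\frac{\Delta\xi}{\Delta x}=\eta'(y)+\eta'(y_-)-2\frac{\Delta\eta}{\Delta y}.
$$
Both sides must be constant. Multiplying the left side by $\Delta x$ and applying $\dx^2\partial_{x_-}$ gives $\xi'''=0$, and similarly $\eta'''=0$. Conversely, quadratic $\xi(x)$ and $\eta(y)$ annihilate $\Phi$.

The left side of the first equation is the total derivative of $\Phi$ with the delayed variables held fixed, so $\pr X$ multiplies it by $-\xi'$. The symmetries are thus the quadratic pairs $\xi(x),\eta(y)$ with $\pr X(k)+\xi'k=0$. For
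$$
k=0,\quad\frac1{\Delta x},\quad1,\quad e^x,\quad e^x\Delta y,\quad e^{x+y},\quad e^{x+y^2}
$$
they form algebras of dimension $6,5,4,3,2,1,0$, respectively.
\end{example}

\begin{example}
{\it Family {\rm(II)} cannot be omitted.} The system
$$
\ddot y=\dot y_-+(\dot y-y_-)^4,\qquad x_-=x-1
$$
is $\dot u=u^4$ with $u=\dot y-y_-$. It admits the real and imaginary parts of $e^{\lambda x}\dy$ for each of the infinitely many roots of $\lambda e^\lambda=1$. It is not linearizable. Indeed, in any point transform of (I), $\ddot y$ is a polynomial of degree at most three in $\dot y$ when $P$, $P_-$ and $\dot y_-$ are fixed.
\end{example}

\begin{example}
{\it Family {\rm(III)} cannot be omitted.} Polynomials $\rho$ of degree at most two give
$$
\ddot y=\frac{\dot y^2-\dot y_-^2}{2\Delta y},\qquad x_-=x-\frac{2\Delta y}{\dot y+\dot y_-},\qquad \Delta y,\dot y,\dot y_->0 .
$$
This system is not linearizable. It admits the seven fields
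$$
\dy,\quad x\dy,\quad x^2\dy,\quad y\dy,\quad\dx,\quad x\dx,\quad x^2\dx+2xy\dy,
$$
because their flows permute the graphs of these polynomials. It is the member $C=0$ of the class $\mbox{\bf A}_{6,2}$ of~\cite{DKMW}, for which $y\dy$ is an additional symmetry.

Similarly, $x_-=0$ together with the condition that $y,\dot y,\ddot y,y_-,\dot y_-$ come from one cubic polynomial admits the seven fields $x^i\dy$ $(0\le i\le3)$, $y\dy$, $x\dx$, $x^2\dx+3xy\dy$. This is why the relation $x_-=\mbox{const}$ has to be excluded in invariant form.
\end{example}

\section{Conclusion}
\label{conclusion}

The following has been proved without the classification of planar Lie algebras.
\begin{enumerate}
\item A second-order DODS with more than six independent symmetries, or with a four-dimensional linearly connected symmetry algebra, is locally linearizable or belongs to one of the families (II) and (III).
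\item For all other nonlinearizable DODSs the dimension of the symmetry algebra is one of $0,1,\dots,6$, and each value is attained.
\item Systems of types (I) and (II) have infinite-dimensional symmetry algebras. An infinite-dimensional algebra alone therefore does not imply linearizability.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{DKMWa} V.~A. Dorodnitsyn, R.~Kozlov, S.~V. Meleshko and P.~Winternitz, Lie group classification of first-order delay ordinary differential equations, arXiv:1712.02581.

\bibitem{DKMWb} V.~A. Dorodnitsyn, R.~Kozlov, S.~V. Meleshko and P.~Winternitz, Linear or linearizable first-order delay ordinary differential equations and their Lie point symmetries, arXiv:1712.07837.

\bibitem{DKMW} V.~A. Dorodnitsyn, R.~Kozlov, S.~V. Meleshko and P.~Winternitz, Second-order delay ordinary differential equations, their symmetries and application to a traffic problem, arXiv:1901.06251.

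\bibitem{DKM} V.~Dorodnitsyn, R.~Kozlov and S.~Meleshko, Symmetry approach to integration of ordinary differential equations with retarded argument, {\it Open Commun. Nonlinear Math. Phys.}, Special Issue: Bluman (2025) 16--46, arXiv:2510.25391.

\bibitem{GKO} A.~Gonz\'alez-L\'opez, N.~Kamran and P.~J. Olver, Lie algebras of vector fields in the real plane, {\it Proc. London Math. Soc.} {\bf 64} (1992) 339--368.

\bibitem{ABMS} H.~Azad, I.~Biswas, F.~M. Mahomed and S.~W. Shah, On Lie's classification of subalgebras of vector fields on the plane, arXiv:2012.01422.

\bibitem{ABFM} H.~Azad, I.~Biswas, A.~Fazil and F.~M. Mahomed, On Lie's classification of nonsolvable subalgebras of vector fields on the plane, arXiv:2507.22642.

\bibitem{ABS} H.~Azad, I.~Biswas and S.~W. Shah, Lie's classification of finite dimensional algebras of vector fields in $\mathbb{C}^N$, arXiv:2605.24948.

\bibitem{Draisma} J.~Draisma, Transitive Lie algebras of vector fields---an overview, arXiv:1107.2836.

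\bibitem{deBondt} M.~de Bondt, Quasi-translations and singular Hessians, arXiv:1501.05168.

\bibitem{CLLPT} D.~Cerveau, A.~Lins Neto, F.~Loray, J.~V. Pereira and F.~Touzet, Complex codimension one singular foliations and Godbillon--Vey sequences, arXiv:math/0406293.

\bibitem{Olver} P.~J. Olver, {\it Equivalence, Invariants, and Symmetry} (Cambridge University Press, Cambridge, 1995).

\end{thebibliography}

\end{document}
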